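\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\B{\mathcal B}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}
\title[The linearity problem for 2-local isometries]
{The linearity problem for 2-local isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every 2-local isometry of the real Banach space $C(K)$ is
linear and surjective when $K$ is a compact metric space. First
countability of $K$, which is known to suffice for complex scalars, does
not suffice for real ones: we construct a first countable compact space
whose real function algebra has a nonadditive 2-local automorphism. We
also show that the Gurarii space, real or complex, has a nonadditive
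2-local isometry. Thus 2-local isometries of separable Banach spaces need
not be linear, which answers a question of Mori in a strong form.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

A symmetry of a linear structure can often be recognized from its
behaviour on pairs of points. \v Semrl \cite{Semrl} discovered this for
the automorphisms of $B(H)$, and Moln\'ar \cite{MolnarIso} began the
corresponding study of isometries. A map $\phi$ of a Banach space $X$ into
itself is called a \emph{2-local isometry} if for any $x,y\in X$ some
surjective linear isometry of $X$ agrees with $\phi$ at $x$ and at $y$.
The 2-local automorphisms of an algebra are defined in the same way. A
wider class was introduced in \cite{MolnarMotion}. Let us call a
surjective, not necessarily linear isometry of $X$ a \emph{motion}, and
say that $\phi$ is a \emph{2-local motion} if it agrees with a motion at
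any two given points. The basic problem is whether these conditions force
$\phi$ to be linear, or affine in the case of motions.

Much is known for complex function spaces. Let $K$ be a first countable
compact Hausdorff space. By theorems of Kowalski and S\l odkowski
\cite{KS} and of Moln\'ar and Zalar \cite{MZ}, every 2-local automorphism
of $C(K,\C)$ is an automorphism. Gy\H ory \cite{Gyory} obtained the
analogous result for 2-local isometries. Moln\'ar \cite{MolnarMotion}
asked about 2-local motions of $C(K,\C)$, and Oi \cite{Oi} and Mori
\cite{Mori} proved that they are motions. The best general result known to
us is also Mori's: the 2-local motions of a normed space are affine if the
extreme points of its unit ball have dense real linear span. He gave a
nonseparable example of a nonaffine 2-local motion, and asked whether
every 2-local motion of a separable Banach space is affine
\cite[Section 2]{Mori}.

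These methods leave out the real function spaces. The
Kowalski--S\l odkowski theorem is false over $\R$, and the unit ball of
$C([0,1],\R)$ has only two extreme points. (For local isometries which
are assumed to be linear, see \cite{CSM,CS}.) In this paper we settle the
real version of Moln\'ar's problem, and also the linearity problem for
separable Banach spaces.

Our proof of Theorem~\ref{T:metric} parallels Moln\'ar's treatment of 2-local automorphisms of
operator algebras in \cite{MolnarAut}. There the invariance of the trace
pairing shows that the defect $\phi(A+B)-\phi(A)-\phi(B)$ is annihilated
by a family of functionals which $\phi$ carries along with it. What has to
be proved is that the transported family is large enough. In infinite
dimensions this is done by applying the local hypothesis to one operator
with distinct eigenvalues. Our proof has the same two steps, with point evaluations
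as the functionals. The distinguished operator corresponds to a generic
function, whose local maximum values play the role of the eigenvalues.

\begin{theorem}\label{T:metric}
Let $L$ be a second countable locally compact Hausdorff space. Then every
2-local motion of $C_0(L,\R)$ is a motion.
\end{theorem}

\begin{corollary}\label{C:metric}
Let $L$ be as above, for instance a compact metric space. Every 2-local
isometry of $C_0(L,\R)$ is linear and surjective, and every 2-local
automorphism of $C_0(L,\R)$ is an automorphism. A linear operator on
$C_0(L,\R)$ which agrees at each point with a surjective linear isometry
is surjective.
\end{corollary}

In a counterexample, any
nonlinearity must lie in the annihilator of the transported functionals.
So we adjoin one new coordinate to the space, put a nonlinear functional
there, and try to absorb this coordinate without disturbing two given
vectors. It turns out that this is possible for a first countable space.
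Hence all three theorems on $C(K,\C)$ quoted above fail for real scalars.

\begin{theorem}\label{T:first}
There is a first countable compact Hausdorff space $K$ such that
$C(K,\R)$ has a 2-local automorphism which is not additive.
\end{theorem}

By Theorem~\ref{T:metric}, a separable example cannot be a real
$C(K)$-space. We find one among the $L_1$-preduals. Let $\K$ be $\R$ or
$\C$. A linear operator $S$ is called a $\gamma$-isometry if
\[
(1+\gamma)^{-1}\|x\|\le\|Sx\|\le(1+\gamma)\|x\|
\]
for all $x$. A separable Banach space $X$ over $\K$ is a \emph{Gurarii
space} if, for all finite dimensional normed spaces $A\subset B$ and all
$\gamma>0$, every linear isometry $A\to X$ extends to a $\gamma$-isometry
$B\to X$. Such a space exists \cite{Gurarii} and is unique up to isometry
\cite{Lusky,KubisSolecki}.

\begin{theorem}\label{T:gurarii}
The Gurarii space, over $\R$ or over $\C$, has a 2-local isometry which is
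not additive.
\end{theorem}

In particular, Mori's question has a negative answer. We should say that
if one asks only for a 2-local motion of a real space, then a small change
in his nonseparable example is enough. Indeed, the nonaffine map
\[
f\mapsto\bigl(f/2+|f|/4,\ f/2-|f|/4\bigr)
\]
from $L_1[0,1]$ into $L_1[0,1]\oplus_1L_1[0,1]\cong L_1[0,1]$ is an
isometry. The difference of two images has full support exactly when the
difference of the arguments has, and it is well known that this property
and the norm determine the orbit of a vector under the linear isometry
group. This map is not homogeneous, so it is not a 2-local isometry. In
Theorem~\ref{T:gurarii} we have to control the position of two
dimensional subspaces, and for this we use the following result.

\begin{proposition}\label{P:orbit}
Let $X,Y$ be Gurarii spaces over $\K$, and let $U:X\to Y$ and $V:Y\to X$
be linear contractions with $VU=I$. Let $E$ be a nonzero finite
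dimensional subspace of $X$. Suppose that $gUV=g$ for every $g\in Y^*$
with $\|g\|=\|gU|_E\|=1$. Then there is a surjective linear isometry
$X\to Y$ which agrees with $U$ on $E$.
\end{proposition}

The closest earlier results are Lusky's theorem that the smooth points of
the unit sphere of the Gurarii space form one orbit \cite{Lusky}, and its
extension by Ben Yaacov and Henson \cite{BYH} to subspaces whose
functionals have unique Hahn--Banach extensions. We need a statement in
which $E$ is arbitrary, since a 2-local isometry has to be interpolated at
every pair of points.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{T:metric}]
Fix a metric for the topology of $L$. Let $\phi$ be a 2-local motion of
$C_0(L,\R)$. After a translation we may suppose that $\phi(0)=0$. By the
Mazur--Ulam and Banach--Stone theorems, for any $f,g\in C_0(L,\R)$ there
is a homeomorphism $h$ of $L$ such that
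\begin{equation}\label{E:local}
|\phi(f)-\phi(g)|=|f-g|\circ h.
\end{equation}
In particular, $\phi$ is an isometry. Moreover, if $|f-g|$ attains its
maximum at only one point, then so does $|\phi(f)-\phi(g)|$.

We first show that for every $x\in L$ there are $j(x)\in L$ and
$\tau(x)\in\{-1,1\}$ such that
\begin{equation}\label{E:pairing}
\phi(f)(j(x))=\tau(x)f(x)\qquad(f\in C_0(L,\R)).
\end{equation}
The argument for this step goes back to Figiel \cite{Figiel}. Choose
$p\in C_0(L,\R)$ with $0\le p\le1$ and $p^{-1}(1)=\{x\}$. For $n\ge1$
there is exactly one point $y_n$ at which $|\phi(np)-\phi(-np)|$ equals
$2n$. The function $t\mapsto\phi(tp)(y_n)$ is 1-Lipschitz and vanishes at
$0$, so on $[-n,n]$ it equals either $t$ or $-t$. By uniqueness,
$y_n=y_1$ for all $n$. Denoting this point by $y$, we have a sign $\tau$
with $\phi(tp)(y)=\tau t$ for all real $t$. Hence, for any $f$ and $t>0$,
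\[
t-\|tp-f\|\le\tau\phi(f)(y)\le\|tp+f\|-t.
\]
Since $p$ peaks only at $x$, both bounds tend to $f(x)$ as $t\to\infty$.
This proves \eqref{E:pairing}.

It follows from \eqref{E:pairing} that $j$ is injective. Its range is
closed. Indeed, suppose that $j(x_n)\to y$. Then
$|\phi(f)(y)|=\lim|f(x_n)|$ for every $f$. If $f$ is strictly positive,
then $\phi(f)$ has no zeros by \eqref{E:local}, so $(x_n)$ does not tend
to infinity. Let $x$ be the limit of a subsequence, and choose $p$ for $x$
as above. Then $|\phi(p)|$ attains its maximum both at $y$ and at $j(x)$,
whence $y=j(x)$.

The main point is that the range of $j$ is dense. Let $\B$ be a countable
family of nonempty compact sets which contains a neighbourhood base at
each point of $L$. For a compact set $B$ put $m_B(f)=\max_B|f|$, with
$m_\emptyset=0$. We claim that there is an $f\in C_0(L,\R)$ with the
following properties.
\begin{enumerate}
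\item[(i)] For each $B\in\B$, the maximum $m_B(f)$ is positive and is
attained at only one point of $B$.
\item[(ii)] The points of local maximum of $|f|$ are dense in $L$.
\item[(iii)] If $B,B'\in\B$ and $m_B(\phi(f))=m_{B'}(f)$, then
$m_B(\phi(u))=m_{B'}(u)$ for all $u$ in a neighbourhood of $f$.
\end{enumerate}
By Baire's theorem it suffices to see that each property holds on a
residual set.

For given $B$ and $n$, consider the functions $f$ such that $m_B(f)>0$ and
the points of $B$ where this maximum is attained form a set of diameter
less than $1/n$. They form an open set. It is dense, as one sees by adding
a small bump at a maximum point. This takes care of (i).

For a nonempty open set $W$, consider the functions $f$ such that
$m_B(f)>m_{\partial B}(f)$ for some compact $B\subset W$. They form an
open set, and the modulus of each has a local maximum in $W$. This set is
dense: given $f$, choose a compact $B\subset W$ with nonempty interior on
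which $f$ is nearly constant, and add a small bump supported in the
interior of $B$. Letting $W$ run through a countable base gives (ii).

Finally, the sets $\{u:m_B(\phi(u))=m_{B'}(u)\}$ are closed, because
$\phi$ is continuous. Their boundaries are therefore nowhere dense, and
(iii) holds outside these countably many boundaries.

Fix such an $f$, and write $|\phi(f)|=|f|\circ h$ with a homeomorphism
$h$. By (ii), the points of local maximum of $|\phi(f)|$ are dense. Let
$y$ be one of them. Then $x=h(y)$ is a point of local maximum of $|f|$, so
there are neighbourhoods $B\in\B$ of $y$ and $B'\in\B$ of $x$ with
\[
m_B(\phi(f))=|\phi(f)(y)|=|f(x)|=m_{B'}(f).
\]
Denote this positive number by $m$, and define
\[
\chi=\frac{m}{(1+\dist(\cdot,B'))\max\{m,|f|\}}.
\]
We have $\chi=1$ on $B'$ and $\chi|f|<m$ outside $B'$. By (i), $\chi|f|$
attains its maximum $m$ only at $x$. Put $u=f-\eps\chi f$. For small
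$\eps>0$, property (iii) gives
\[
|\phi(u)(y)|\le m_B(\phi(u))=m_{B'}(u)=(1-\eps)m.
\]
Consequently,
\[
|\phi(f)(y)-\phi(u)(y)|\ge\eps m=\|f-u\|.
\]
Thus $|\phi(f)-\phi(u)|$ attains its maximum at $y$. By \eqref{E:pairing}
it attains it at $j(x)$ too, and by \eqref{E:local} there is only one such
point. Hence $y=j(x)$, and the range of $j$ is dense.

So $j$ is a bijection. With $\psi=j^{-1}$, formula \eqref{E:pairing}
becomes
\begin{equation}\label{E:form}
\phi(g)=(\tau\circ\psi)\,(g\circ\psi)\qquad(g\in C_0(L,\R)).
\end{equation}
Since $|g|\circ\psi\in C_0(L,\R)$ for every $g$, the map $\psi$ extends to
a continuous bijection of the one-point compactification, and hence is a
homeomorphism. Taking $g$ strictly positive in \eqref{E:form}, we see that
$\tau\circ\psi$ is continuous. Therefore $\phi$ is a surjective linear
isometry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:metric}]
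A 2-local isometry is a 2-local motion which fixes $0$, so it has the form
\eqref{E:form}. The automorphisms of $C_0(L,\R)$ are the compositions with
homeomorphisms. Hence a 2-local automorphism is a 2-local isometry which
preserves positivity, and so $\tau=1$ in \eqref{E:form}. Finally, let
$\phi$ be linear, and suppose that it agrees at $g-f$ with a surjective
linear isometry $T$. As noted in \cite{Mori}, the motion
$u\mapsto\phi(f)+T(u-f)$ agrees with $\phi$ at $f$ and $g$. So
Theorem~\ref{T:metric} gives the last assertion as well.
\end{proof}

For the next proof we need two familiar facts of plane topology. Let
$\Delta$ be a closed triangle in the plane. We say that a continuum in
$\Delta$ is \emph{spanning} if it meets all three sides. Each side is
spanning, and no single point is.

First, any two spanning continua $C,C'$ intersect. Suppose that they do
not, and choose a point of $C$ on each side. These points divide
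$\partial\Delta$ into open arcs, each of which misses one of the sides. So
$C'$ meets two different arcs. Then $C$ and $C'$ join two interlaced pairs
of boundary points, which is impossible for disjoint continua in a disc.

Second, every piecewise linear real function on $\Delta$ is constant on a
spanning continuum. Indeed, if each component of each level set is
collapsed to a point, we get the Reeb graph of the function. It is a
finite tree, since $\Delta$ is simply connected. The images of the three
sides are pairwise intersecting subtrees, so they have a common point. Its
preimage is the required continuum.

These facts give a nonlinear functional on $C(\Delta,\R)$ of the kind
discovered by Aarnes \cite{Aarnes}. Two spanning continua may have just
one common point, however, and we need large intersections. To get them we
replace every point of $\Delta$ by an arc, using Fedorchuk's method of
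resolutions \cite{Fedorchuk}.

\begin{proof}[Proof of Theorem~\ref{T:first}]
In the compact space $P=\Delta\times[-1,1]^\Delta$ consider the closed set
\[
Z=\bigl\{(z,t)\in P:\ t_x=\sin(1/|z-x|)\text{ for every }
x\in\Delta\setminus\{z\}\bigr\}.
\]
Let $\pi:Z\to\Delta$ be the first coordinate. Each fibre $\pi^{-1}(x)$ is
an arc, parametrized by $t_x$. A point of this fibre is singled out in $Z$
by the values of the continuous maps $\pi$ and $t_x$. So all points of the
compact Hausdorff space $Z$ are $G_\delta$ sets, and $Z$ is first
countable.

We claim that every $f\in C(Z,\R)$ is constant on $\pi^{-1}(C)$ for some
spanning continuum $C$. Extend $f$ continuously to $P$, and define
continuous maps $e_n:\Delta\to P$ by
\[
e_n(z)=\Bigl(z,\Bigl(\sin\frac1{\max\{|z-x|,1/n\}}\Bigr)_{x\in\Delta}\Bigr).
\]
Approximating $f\circ e_n$ by a piecewise linear function, we find a
spanning continuum $C_n$ on which the oscillation of $f\circ e_n$ is at
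most $1/n$. The nonempty closed subsets of $P$ form a compact space in the
Vietoris topology. Let $D$ be a cluster point of the sequence
$(e_n(C_n))$ in this space. Then $D$ is a continuum, $f$ is constant on
$D$, and the projection $C$ of $D$ to $\Delta$ is spanning. Every point of
$P\setminus Z$ has a neighbourhood which misses $e_n(\Delta)$ for all
large $n$. Hence $D\subset Z$.

Let $x\in C$ and $s\in[-1,1]$. As $C$ is connected and is not a single
point, $|z-x|$ takes all sufficiently small positive values for $z\in C$.
Choose $z_k\in C\setminus\{x\}$ with $z_k\to x$ and $\sin(1/|z_k-x|)=s$,
and choose a point of $D$ above each $z_k$. A cluster point of these
belongs to $D\cap\pi^{-1}(x)$ and has $t_x=s$. Thus $D=\pi^{-1}(C)$, which
proves the claim.

Let $\nu(f)$ be the value of $f$ on $\pi^{-1}(C)$. Since any two spanning
continua intersect, $\nu(f)$ is well defined, and for any
$f,g\in C(Z,\R)$ there is an $x\in\Delta$ such that
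\begin{equation}\label{E:arc}
f=\nu(f)\quad\text{and}\quad g=\nu(g)\quad\text{on the arc }\pi^{-1}(x).
\end{equation}
The functional $\nu$ is not additive. Indeed, each of the barycentric
coordinates $b_1,b_2,b_3$ of $\Delta$ vanishes on a side. So
$\nu(b_i\circ\pi)=0$ for every $i$, whereas $b_1+b_2+b_3=1$ and
$\nu(1)=1$.

Let $K=Z\times\{0,1\}$ be the Alexandroff duplicate of $Z$. This means
that the points $(w,1)$ are isolated, and that the basic neighbourhoods of
$(w,0)$ are the sets $(W\times\{0,1\})\setminus\{(w,1)\}$, where $W$ is an
open neighbourhood of $w$ in $Z$. The space $K$ is compact, Hausdorff and
first countable. If $F\in C(K,\R)$ and $\eps>0$, then the set of all $w$
with $|F(w,1)-F(w,0)|\ge\eps$ has no accumulation point in $Z$, so it is
finite. Hence
\begin{equation}\label{E:countable}
F(w,1)=F(w,0)\quad\text{for all but countably many }w\in Z.
\end{equation}

Let $K^+$ be $K$ with an isolated point $*$ added. A convergent sequence
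$(w_n)$ of distinct points of $Z$ defines a bijection $h:K^+\to K$ by
\[
h(*)=(w_1,1),\qquad h(w_n,1)=(w_{n+1},1),
\]
all other points being fixed. If $w_n\to w$, then $(w_n,1)\to(w,0)$. So
$h$ is continuous at $(w,0)$, and it is the identity near every other
point of $Z\times\{0\}$. Hence $h$ is a homeomorphism. Fix one
homeomorphism $h_0$ of this kind.

For $F\in C(K,\R)$, let $F^+$ be the extension of $F$ to $K^+$ given by
$F^+(*)=\nu(F(\cdot,0))$, and put
\[
\phi(F)=F^+\circ h_0^{-1}.
\]
Since $\nu$ is not additive, neither is $\phi$. Let $F,G\in C(K,\R)$. By
\eqref{E:arc} and \eqref{E:countable}, some arc in $Z$ contains
uncountably many points $w$ with $F(w,1)=F^+(*)$ and $G(w,1)=G^+(*)$.
Choose a convergent sequence of distinct such points, and let $h$ be the
corresponding homeomorphism. Then $F^+=F\circ h$ and $G^+=G\circ h$. Thus
the automorphism of composition with $h\circ h_0^{-1}$ agrees with $\phi$
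at $F$ and $G$.
\end{proof}

We now turn to the Gurarii space and begin with
Proposition~\ref{P:orbit}. The proof is an approximate back-and-forth
argument like that of Kubi\'s and Solecki \cite{KubisSolecki}. The
additional difficulty is that the successive corrections must not move
$E$. From now on $f$ and $g$ stand for linear functionals, and $B_X$
denotes the closed unit ball of $X$.

\begin{proof}[Proof of Proposition~\ref{P:orbit}]
The operator $U$ is an isometry. Identifying $E$ with $U(E)$, we regard
$E$ as a common subspace of $X$ and $Y$ on which $U$ and $V$ are the
identity. For a functional $f$ on either space, put $[f]=\|f|_E\|$. This
is a weak* continuous function of $f$. Unless stated otherwise, $f$ ranges
over $B_{X^*}$ and $g$ over $B_{Y^*}$. We shall use the hypotheses only in
the symmetric form
\begin{equation}\label{E:symmetric}
fVU=f\ \text{ if }[f]=1,\qquad gUV=g\ \text{ if }[g]=1.
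\end{equation}

Call a pair $(f,g)$ \emph{compatible} if $f=g$ on $E$. The pairs $(gU,g)$
and $(f,fV)$ are compatible. We say that $x_1,\dots,x_n\in X$ and
$y_1,\dots,y_n\in Y$ are \emph{$\eps$-matched} if the following two
conditions hold.
\begin{enumerate}
\item[(a)] Every $f$, and also every $g$, belongs to a compatible pair
$(f,g)$ with $|f(x_i)-g(y_i)|\le\eps$ for all $i$.
\item[(b)] If $[g]=1$, then $|g(Ux_i-y_i)|<\eps$ for all $i$.
\end{enumerate}
By \eqref{E:symmetric}, condition (b) is equivalent to the requirement
that $|f(x_i-Vy_i)|<\eps$ whenever $[f]=1$. So the definition is symmetric
in $X$ and $Y$. The empty families are $\eps$-matched for every $\eps>0$.

Suppose that $(x_i)_{i\le n}$ and $(y_i)_{i\le n}$ are $\eps$-matched, and
let $x_{n+1}\in X$ and $\delta>0$. We claim that there are
$y_1',\dots,y_{n+1}'\in Y$ such that $(x_i)_{i\le n+1}$ and
$(y_i')_{i\le n+1}$ are $\delta$-matched and
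\begin{equation}\label{E:move}
\|y_i'-y_i\|\le2\eps\qquad(i\le n).
\end{equation}

By (b), \eqref{E:symmetric} and weak* compactness, there is an
$r\in(0,1)$ such that, whenever $[f]>r$ and $[g]>r$,
\begin{gather}
|g(Ux_i-y_i)|<\eps,\quad|f(x_i-Vy_i)|<\eps\qquad(i\le n),\label{E:near1}\\
|f(x_i-VUx_i)|<\delta/8\qquad(i\le n+1).\label{E:near2}
\end{gather}
Let $R$ be the set of compatible pairs $(f,g)$ which satisfy
$|f(x_i)-g(y_i)|\le\eps$ for $i\le n$ and at least one of the conditions
\[
[f]\le r,\qquad f=gU,\qquad g=fV.
\]
By (a) and \eqref{E:near1}, every $f$ and every $g$ occurs in a member of
$R$. Hence the formulas
\[
(Jx)(f,g)=f(x),\qquad(J'y)(f,g)=g(y)
\]
define linear isometries $J:X\to\ell_\infty(R)$ and
$J':Y\to\ell_\infty(R)$. They agree on $E$, and
$\|Jx_i-J'y_i\|\le\eps$ for $i\le n$.

Choose $M\ge1$ with $M(1-r)\ge2\max_{i\le n+1}\|x_i\|$. The modulus of
$Jx_i-J'Ux_i$ at $(f,g)\in R$ is at most $2\|x_i\|$, and by
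\eqref{E:near2} it is at most $\delta/8$ if $[f]>r$. Considering the cases
$[f]\le r$ and $[f]>r$ separately, we obtain
\begin{equation}\label{E:peak}
\|Jx_i-J'Ux_i+MJ'e\|\le M+\delta/8\qquad(e\in B_E,\ i\le n+1).
\end{equation}
Put $s=\max\{r,1-\delta/(4M)\}$. Now choose $\gamma\in(0,1)$ so small
that, with $\theta=\gamma/(1-s)$,
\[
(1+\gamma)(M+\delta/8)\le M+\delta/4,\qquad\theta<1,\qquad
6\theta\max_{i\le n+1}\|x_i\|\le\delta.
\]
Let $A\subset Y$ be the span of $E$, the $y_i$ and the $Ux_i$, and let
$F\subset X$ be the span of $E$ and the $x_i$. Since $Y$ is a Gurarii
space, there is a $\gamma$-isometry $S:J'(A)+J(F)\to Y$ such that $SJ'$ is
the identity on $A$. The operator $T=SJ|_F$ is a $\gamma$-isometry which
is the identity on $E$. Put $y_i'=Tx_i$. Then \eqref{E:move} holds.

By \eqref{E:peak}, we have $\|y_i'-Ux_i+Me\|\le M+\delta/4$ for every
$e\in B_E$. Applying $g$ and taking the supremum over $e$ gives
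\[
|g(y_i'-Ux_i)|\le\delta/4+M(1-[g]).
\]
The right-hand side is at most $\delta/2$ if $[g]>s$. This proves (b) for
the new families, with $\delta$ in place of $\eps$. It also shows that the
pair $(gU,g)$ satisfies (a) if $[g]>s$. If $[f]>s$, then the pair $(f,fV)$
satisfies (a), because
\[
|f(x_i)-fV(y_i')|\le|f(x_i-VUx_i)|+|fV(Ux_i-y_i')|\le\delta/8+\delta/2.
\]

Next let $[g]\le s$. Extend $g|_E$ to a functional $f_0$ on $F$ of norm at
most $s$. The functional $(1-\theta)gT+\theta f_0$ on $F$ agrees with $g$
on $E$, lies within $3\theta$ of $gT$, and has norm at most
\[
(1-\theta)(1+\gamma)+\theta s\le1+\gamma-\theta(1-s)=1.
\]
Any extension $f\in B_{X^*}$ of it is compatible with $g$ and satisfies
$|f(x_i)-g(y_i')|\le3\theta\|x_i\|\le\delta$. Finally, if $[f]\le s$, we
apply the same argument to $T^{-1}:T(F)\to F$. It gives a compatible $g$
with $|f(x_i)-g(y_i')|\le3\theta\|y_i'\|\le6\theta\|x_i\|\le\delta$. The
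claim is proved. By symmetry, it also holds with the roles of $X$ and $Y$
exchanged.

Choose dense sequences in $X$ and in $Y$ in which every term is repeated
infinitely often. Apply the claim alternately on the two sides, each time
adjoining the next term of the corresponding sequence. We obtain
$2^{-n}$-matched families $(x_i^n)_{i\le n}$ and $(y_i^n)_{i\le n}$ whose
members move by at most $2^{1-n}$ in passing from $n$ to $n+1$. So the
limits $x_i=\lim_nx_i^n$ and $y_i=\lim_ny_i^n$ exist, and they lie within
$2^{2-i}$ of $x_i^i$ and $y_i^i$, respectively. It follows that $(x_i)$ is
dense in $X$ and $(y_i)$ is dense in $Y$. For $e\in E$, scalars
$c_1,\dots,c_k$ and $n\ge k$, condition (a) gives
\[
\Bigl|\,\Bigl\|e+\sum_{i\le k}c_ix_i^n\Bigr\|
-\Bigl\|e+\sum_{i\le k}c_iy_i^n\Bigr\|\,\Bigr|
\le2^{-n}\sum_{i\le k}|c_i|.
\]
Letting $n\to\infty$, we see that $e+\sum c_ix_i\mapsto e+\sum c_iy_i$ is
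a well-defined linear isometry with dense domain and dense range. Its
continuous extension is the required operator.
\end{proof}

In the last proof we enlarge a Gurarii space by one coordinate at a time,
as in the representation of $L_1$-preduals by Lazar and Lindenstrauss
\cite{LL}. We shall use the following standard observation. If $X$ is a
Gurarii space and $A\subset B$ are finite dimensional, then every linear
contraction $\alpha:A\to X$ extends to an operator $B\to X$ of norm at
most $1+\gamma$. Indeed, the space
\[
(\alpha(A)\oplus_1B)/\{(\alpha v,-v):v\in A\}
\]
contains $\alpha(A)$ isometrically, so it admits a $\gamma$-isometry into
$X$ which is the identity on $\alpha(A)$. It remains to compose this with
the canonical contraction from $B$.

\begin{proof}[Proof of Theorem~\ref{T:gurarii}]
Let $X$ be a Gurarii space, and put $Z_k=X\oplus_\infty\ell_\infty^k$ for
$k\ge1$. We choose functionals $g_k\in Z_k^*$ with $\|g_k\|<1$, and regard
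$Z_k$ as a subspace of $Z_{k+1}=Z_k\oplus_\infty\K$ by means of the
isometry $z\mapsto(z,g_k(z))$. We require that
\begin{equation}\label{E:dense}
\{g_k|_{Z_m}:k\ge l\}\text{ is weak* dense in }B_{Z_m^*}
\qquad(l\ge m\ge1).
\end{equation}
To arrange this, take a countable weak* dense subset of the open unit ball
of each $Z_m^*$. List all these functionals in one sequence, each
infinitely often, so that the $k$th term is defined on some $Z_m$ with
$m\le k$. Then let $g_k$ be a norm preserving extension of the $k$th term.
Let $Y$ be the completion of $\bigcup_kZ_k$.

We show that $Y$ is a Gurarii space. It is separable. Let $A\subset B$ be
finite dimensional, let $\alpha:A\to Y$ be a linear isometry, and let
$\gamma>0$ be small. A small finite rank perturbation $W$ of the identity
of $Y$ satisfies $\|W\|,\|W^{-1}\|\le1+\gamma$ and maps $\alpha(A)$ into
some $Z_m$. Then $\beta=W\alpha$ is a $\gamma$-isometry. By the
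observation above and the Hahn--Banach theorem, it extends to an operator
$\rho_0:B\to Z_m$ of norm at most $(1+\gamma)^2$.

Choose $h_1,\dots,h_q\in B_{B^*}$ such that
$\max_j|h_j(v)|\ge(1-\gamma)\|v\|$ for all $v\in B$. The functional
$(1+\gamma)^{-1}h_j\beta^{-1}$ on $\beta(A)$ has norm at most $1$. So
\eqref{E:dense} provides indices $m\le k_1<\dots<k_q$ with
\[
\|g_{k_j}\beta-h_j|_A\|\le2\gamma\qquad(j=1,\dots,q).
\]
For $m\le k\le k_q$ extend $g_k\beta$ to a functional $l_k$ on $B$. We can
do this so that $\|l_{k_j}-h_j\|\le2\gamma$ for every $j$, and
$\|l_k\|\le1+\gamma$ for the other indices. The operator
\[
\rho=(\rho_0,l_m,\dots,l_{k_q}):B\to Z_{k_q+1}
\]
extends $\beta$ and satisfies
$(1-3\gamma)\|v\|\le\|\rho v\|\le(1+\gamma)^2\|v\|$. Hence $W^{-1}\rho$
extends $\alpha$. As $\gamma$ was arbitrary, $Y$ is a Gurarii space.

The projections $Z_k\to X$ onto the first summand are consistent with our
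identifications, so they define a contraction $V:Y\to X$. For
$\lambda\in X^*$ with $\|\lambda\|<1$, put
\[
U_\lambda x=(x,\lambda(x))\in Z_1\subset Y\qquad(x\in X).
\]
This is a linear isometry, and $VU_\lambda=I$. Let $E\subset X$ be a
nonzero finite dimensional subspace, and suppose that $g\in Y^*$ satisfies
$\|g\|=\|gU_\lambda|_E\|=1$. Then $g(U_\lambda x)=1$ for some unit vector
$x\in E$. As an element of $Z_k$, the vector $U_\lambda x$ has the form
$(x,t_1,\dots,t_k)$ with $|t_i|<1$ for all $i$. Since
$Z_k^*=X^*\oplus_1\ell_1^k$, the $\ell_1^k$-component of $g|_{Z_k}$ must
vanish. Thus $g|_{Z_k}$ factors through $V$, that is, $g=gU_\lambda V$ on
$Z_k$. As $k$ was arbitrary, this holds on $Y$. By
Proposition~\ref{P:orbit}, $U_\lambda$ agrees on each finite dimensional
subspace of $X$ with a surjective linear isometry $X\to Y$. In particular,
we can fix a surjective linear isometry $T_0:X\to Y$.

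The function $(a,b)\mapsto a|b|/(|a|+|b|)$ on $\K^2$, with value $0$ at
the origin, is $\K$-homogeneous and Lipschitz. It is not additive, as it
vanishes at $(1,0)$ and $(0,1)$ but not at $(1,1)$. Composing it with a
linear surjection $X\to\K^2$ of small norm, we get a nonadditive
$\K$-homogeneous function $N:X\to\K$ with Lipschitz constant at most
$1/2$. Define
\[
\phi(x)=T_0^{-1}(x,N(x))\qquad(x\in X),
\]
where $(x,N(x))\in Z_1$. Then $\phi$ is not additive. For $x,y\in X$ and
$a,b\in\K$ we have
\[
|aN(x)+bN(y)|=|N(ax)-N(-by)|\le\tfrac12\|ax+by\|.
\]
By the Hahn--Banach theorem there is a $\lambda\in X^*$ with
$\|\lambda\|\le1/2$, $\lambda(x)=N(x)$ and $\lambda(y)=N(y)$. Let
$T:X\to Y$ be a surjective linear isometry which agrees with $U_\lambda$
at $x$ and $y$. Then $T_0^{-1}T$ is a surjective linear isometry of $X$
which agrees with $\phi$ at $x$ and $y$. So $\phi$ is a 2-local isometry.
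\end{proof}

\end{document}
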